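\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[UKenglish]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[lemma]{Definition}
\newtheorem{rem}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}

\newcommand{\de}[1]{\textbf{#1}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\CSP}{\operatorname{CSP}}
\newcommand{\RCSP}{\operatorname{RCSP}}
\newcommand{\sA}{\underline{A}}

\title{A Dichotomy for Distances between\\ Solutions of Constraint Satisfaction Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The solutions of a constraint satisfaction problem form a graph, in which two solutions are adjacent if they differ in one variable. The reconfiguration problem asks whether two given solutions lie in the same component.

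We prove that if the constraints, on a domain of size $d$, have an idempotent Taylor polymorphism, then any two connected solutions are joined by a path that changes each variable at most $2(d-1)$ times. This bound is optimal for every $d$.

We also show that one propagation algorithm, which does not need to know the polymorphism, decides reconfiguration for all such constraints in polynomial time. So on every finite domain, reconfiguration is in P unless the constraint satisfaction problem with constants is NP-complete. For the Boolean domain, this is due to Gopalan, Kolaitis, Maneva and Papadimitriou.

When existential quantifiers and equality are allowed, we obtain a dichotomy for all finite structures: either distances are linear and reconfiguration is in P, or distances can be exponential and reconfiguration is PSPACE-complete.
\end{abstract}

\tableofcontents

\section{Introduction}

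A set of solutions tends to have a simple shape if solutions can be averaged. Convex sets are the familiar example: they are contractible, and any two of their points are joined by a straight line. On a finite domain, the weakest useful form of an average is an idempotent Taylor polymorphism. Meyer \cite{Mey24} showed that such an operation already gives the first of these two properties, for every connected component of the solution space.

We show that it also gives a version of the second property. In every component there is a point that can be reached from all other points in at most as many steps as are needed to run once through the domain in each variable. Without such an operation, solution spaces can contain points that are connected only by exponentially long paths. The exact statements are in Section~\ref{SecMain}.

The problem comes from combinatorial reconfiguration, and it is related to the topological study of solution spaces. We discuss both areas first.

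\subsection{Reconfiguration}

Suppose that a system is in a state that satisfies a list of constraints and has to be brought into another such state. Only one variable can be changed at a time, and the constraints must hold throughout. Deciding whether this is possible is the \emph{reconfiguration} version of the constraint satisfaction problem (CSP). As for the CSP, one fixes a finite structure, the template, whose relations may be used as constraints.

Gopalan, Kolaitis, Maneva and Papadimitriou \cite{GKMP09}, with a correction by Schwerdtfeger \cite{Sch14}, classified the Boolean templates. In particular, they proved the following implication.
\begin{quote}
If a Boolean template with constants is on the tractable side of Schaefer's theorem, then the components of its solution graphs have linear diameter and its reconfiguration problem is in P.
\end{quote}
Their proof goes through Schaefer's list of Horn, dual Horn, bijunctive and affine templates. On larger domains, the tractable side consists of the templates with an idempotent Taylor polymorphism \cite{Bul17,Zhu20}, and there is no comparable list. To our knowledge, it has been open whether the implication remains true, even with any polynomial bound on the diameter.

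Special cases were known. Kimura and Suzuki \cite{KS21} treat Horn systems and two-variable systems of integer inequalities, using closure under the minimum and under the median, and determine the order of their diameter. Siggers \cite{Sig22} bounds distances between graph homomorphisms when the target has a near-unanimity polymorphism. Kimura \cite{Kim25} points out the lack of a systematic method for larger domains and finds a tractable class defined by a partial Maltsev operation. There are also algorithms for particular templates with an NP-complete CSP, such as the triangle \cite{CHJ11} and, more generally, graphs without 4-cycles \cite{Wro20}.

We prove the implication for all finite domains, with the optimal bound on the number of changes per variable.

\subsection{The Topology of Solution Spaces}

In \cite{Mey24}, the solutions of a primitive positive formula are the vertices of a simplicial complex. A set of solutions is a face if all its coordinatewise mixtures are solutions. This complex has the same components as the reconfiguration graph. Meyer proves that the components are contractible if there is an idempotent Taylor polymorphism. This extends a Boolean theorem of Schnider and Weber \cite{SW24}; see \cite{LZ05,MO25} for related results on posets.

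The key idea of his proof is to let a \emph{cyclic} polymorphism act on the solution space and to deform the space by moving the arguments of this operation along a walk. Contractibility alone gives no bound on distances, since an exponentially long induced path in a cube is contractible. In our proof, similar deformations, standard in absorption theory, show that a whole system of subspaces, the strong subsets of a component, is connected. The smallest of these subspaces turn out to be single faces of Meyer's complex, and we construct a short path from one such face to the next. To control the subspaces, we use the absorption theory of Barto and Kozik \cite{BK12} and the centres of Zhuk \cite{Zhu20,Zhu21}.

\section{General Framework}

This section introduces solution graphs and the invariant that will tell their components apart. Throughout, $A$ is a finite set with $d\ge 2$ elements.

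\subsection{Solution Graphs}

\begin{defi}
Let $V$ be a finite set and $R\subseteq A^V$. Two tuples of $R$ are \de{adjacent} if they differ in exactly one coordinate. Paths, components and distances in $R$ refer to this graph.

For $z\in R$ and $v\in V$, we write $z_v$ for the entry at $v$ and $z_{-v}$ for the tuple of the other entries. The corresponding projections of $R$ are $R_v$ and $R_{-v}$. A \de{box} is a nonempty set of the form $L=\prod_{v\in V}L_v$.
\end{defi}

\begin{defi}
An operation $t\colon A^r\to A$ \de{preserves} $R$ if applying it coordinatewise to tuples of $R$ gives a tuple of $R$. It is \de{idempotent} if $t(a,\dots,a)=a$ for all $a$. It is \de{Taylor} if for every position $i$ it satisfies an identity $t(\dots)=t(\dots)$ in two variables, with different variables at position $i$ on the two sides. A \de{polymorphism} of a structure is an operation that preserves all its relations.
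\end{defi}

\begin{defi}
An \de{instance} consists of a finite set $V$ of variables and finitely many \de{constraints}. A constraint $C$ has a scope $V_C\subseteq V$ and a relation $R^C\subseteq A^{V_C}$, given as a list of tuples. We write $C\ni v$ for $v\in V_C$ and assume that every variable lies in some scope. A \de{solution} is a tuple $x\in A^V$ with $x|_{V_C}\in R^C$ for all $C$. The instance is \de{Taylor} if some idempotent Taylor operation preserves all $R^C$.
\end{defi}

\begin{defi}
Let $\sA$ be a structure on $A$ with finitely many relations. A \de{primitive positive (pp) formula} is built from these relations and equality by conjunction and existential quantification. The problem $\RCSP^{\exists}(\sA)$ asks, given a pp-formula and two tuples, whether both tuples lie in one component of the relation defined by the formula. The \de{reconfiguration problem} $\RCSP(\sA)$ is the restriction to conjunctions of relations of $\sA$. We write $\sA^+$ for the expansion of $\sA$ by all one-element unary relations.
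\end{defi}

The polymorphisms of $\sA^+$ are the idempotent polymorphisms of $\sA$. Polymorphisms preserve all pp-definable relations.

\subsection{The Closure of a Solution}

We now collect, separately for each constraint, the tuples that appear to be reachable from a given solution. A tuple that has been collected stays available. This is in the spirit of the delete relaxation in planning, see \cite{HN01}.

\begin{defi}
A \de{family} $S$ for an instance consists of a subset $S^C\subseteq R^C$ for each constraint $C$. Families are ordered by inclusion in every constraint. A family is \de{consistent} if, for each variable $v$, the projection $S^C_v$ is the same for all $C\ni v$. We then call this set $S_v$. A solution $x$ gives the consistent family $[x]$ with $[x]^C=\{x|_{V_C}\}$.

For a family $S$ and a variable $v$, put
\[
N^C=\{z\in R^C\mid z_{-v}\in S^C_{-v}\}\quad\text{for }C\ni v,
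\qquad Y=\bigcap_{C\ni v}N^C_v .
\]
The \de{propagation} $\Phi_v(S)$ is given by $\Phi_v(S)^C=\{z\in N^C\mid z_v\in Y\}$ for $C\ni v$, and by $\Phi_v(S)^C=S^C$ for the other constraints.
\end{defi}

\begin{lemma}\label{LemClosure}
For every instance, the following statements hold.
\begin{enumerate}
\item The maps $\Phi_v$ are monotone. If $S$ is consistent, then $\Phi_v(S)$ is consistent, contains $S$, and has the same projections as $S$ to all variables $u\ne v$. Every added tuple is adjacent to an old one.
\item For every solution $x$, there is a least family $\cl(x)\supseteq[x]$ that is fixed by all $\Phi_v$. It is reached from $[x]$ by finitely many propagations and can be computed in polynomial time.
\item If two solutions $x$ and $y$ are connected, then $\cl(x)=\cl(y)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Monotonicity is clear. If $S$ is consistent, then $S_v\subseteq Y$, so $S\subseteq\Phi_v(S)$. For every $C\ni v$, the projection of $\Phi_v(S)^C$ to $v$ is $Y$, and its projection to the remaining variables is $S^C_{-v}$. This gives the first item.

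Starting with $[x]$, apply propagations as long as one of them adds a tuple. This stops after at most $\sum_C|R^C|$ rounds. By monotonicity, the result lies in every common fixed point that contains $[x]$.

If $x$ and $y$ differ only at $v$, then $[y]\subseteq\Phi_v([x])\subseteq\cl(x)$, and so $\cl(y)\subseteq\cl(x)$. The third item follows by symmetry and induction along a path.
\end{proof}

We call $\cl(x)$ the \de{closure} of $x$. In general, it contains tuples that do not extend to any solution.

\begin{example}
Take the constraints $u\le v$, $v\le w$ and $w\le u$ on $\{0,1\}$. Each of the three relations is connected, but no propagation adds anything to $[000]$. So the solutions $000$ and $111$ have different closures. Without the last constraint, the maps $\Phi_w,\Phi_v,\Phi_u$, applied in this order, add all tuples.
\end{example}

\section{Main Theorems}\label{SecMain}

Our first result bounds distances.

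\begin{thm}\label{ThmDiameter}
Let $R\subseteq A^n$ be preserved by an idempotent Taylor operation. Then every component of $R$ contains a tuple that can be reached from each tuple of the component by a path that changes every coordinate at most $d-1$ times. In particular, every component has diameter at most $2(d-1)n$.
\end{thm}

Example~\ref{ExSharp} shows that the number $d-1$ cannot be lowered and that the diameter can be $2(d-1)(n-2)+2$. The second result identifies the components.

\begin{thm}\label{ThmAlgorithm}
Two solutions $x,y$ of a Taylor instance are connected if and only if $\cl(x)=\cl(y)$. Thus a single polynomial-time algorithm decides reconfiguration for all Taylor instances, with the domain and the relations as part of the input. In particular, $\RCSP(\sA^+)$ is in P whenever $\sA$ has an idempotent Taylor polymorphism.
\end{thm}

Neither theorem uses the algorithms of Bulatov and Zhuk. For pp-formulas, which define the solution spaces of \cite{Mey24}, there is a converse.

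\begin{thm}\label{ThmDichotomy}
Let $\sA$ be a finite structure.
\begin{enumerate}
\item If $\sA$ has an idempotent Taylor polymorphism, then the components of all pp-definable $n$-ary relations have diameter at most $2(d-1)n$, and $\RCSP^\exists(\sA)$ is in P.
\item Otherwise, there are pp-definable $n$-ary relations with a component of diameter $2^{\Omega(n)}$, and $\RCSP^\exists(\sA)$ is PSPACE-complete.
\end{enumerate}
\end{thm}

The proofs are divided into four steps.
\begin{itemize}
\item From a cyclic operation, we obtain a notion of strong subsets with a Helly property (Section~\ref{SecPol}).
\item We show that the minimal strong subsets of a connected relation are boxes (Theorem~\ref{ThmBox}).
\item We carry such a box along the computation of the closure and count how often each of its factors changes (Theorem~\ref{ThmPath}).
\item We transfer hardness from 3-SAT to all structures without an idempotent Taylor polymorphism (Lemma~\ref{LemHard}).
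\end{itemize}

\section{Polymorphisms}\label{SecPol}

This section collects the algebra that we need. Its results are essentially known: they come from Barto and Kozik \cite{BK12}, from Zhuk \cite{Zhu20,Zhu21} and from the theory of minimal Taylor algebras \cite{BBBKZ24}; see also Brady's notes \cite{Bra22}. We include proofs, so that the next theorem is the only external input to Theorems~\ref{ThmDiameter} and~\ref{ThmAlgorithm}.

\subsection{Cyclic Operations}

A \de{term operation} of $t$ is a composition of $t$ and projections. An operation $c$ of arity $p\ge2$ is \de{cyclic} if $c(a_1,a_2,\dots,a_p)=c(a_2,\dots,a_p,a_1)$ for all arguments. Cyclic operations are Taylor.

\begin{thm}[Barto and Kozik \cite{BK12}]\label{ThmCyclic}
An idempotent Taylor operation on $A$ has a cyclic term operation of every prime arity $p>|A|$.
\end{thm}

Let $t$ be an idempotent Taylor operation on $A$, and fix a prime $p>d$. Among the finitely many cyclic term operations of $t$ of arity $p$, fix one, $c$, whose set of term operations is minimal under inclusion. It is idempotent and preserves every relation that $t$ preserves.

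\begin{defi}
An \de{algebra} is a nonempty subset of a finite power of $A$ that is preserved by $c$. We write $B\le X$ if $B\subseteq X$ are algebras. A \de{homomorphism} is a map between algebras that commutes with $c$. A subalgebra of a product is \de{subdirect} if it projects onto each factor.
\end{defi}

From now on, term operations are those of $c$. By idempotence, singletons are algebras. So the fibres $G(x)=\{y\mid (x,y)\in G\}$ of an algebra $G\le X\times Y$ are algebras whenever they are nonempty.

\subsection{Ideals and Centres}

\begin{defi}
A nonempty subset $B$ of an algebra $X$ is an \de{ideal} if $c(x_1,\dots,x_p)\in B$ whenever all $x_i$ are in $X$ and at least one is in $B$.

It is a \de{centre} if there are an algebra $Y$ without proper ideals and $G\le X\times Y$ such that all fibres $G(x)$ are nonempty and $B=\{x\in X\mid G(x)=Y\}$.
\end{defi}

Ideals and centres are subalgebras. A nonempty preimage of an ideal under a homomorphism $h$ is an ideal. The same holds for centres, with the fibres $G(h(x))$. In particular, both notions restrict to subalgebras.

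\begin{lemma}\label{LemIdeal}
Let $U\le Y$, and let $s$ be a binary term operation with $s(U,Y)\subseteq U$ and $s(Y,U)\subseteq U$. Then $U$ is an ideal of $Y$.
\end{lemma}
\begin{proof}
Put $s'(x_1,\dots,x_p)=s(x_1,s(x_2,\dots,s(x_{p-1},x_p)\dots))$. Let $c'$ be the result of applying $c$ to the $p$ successive cyclic shifts of $s'$. Then $c'$ is cyclic, and on $Y$ it takes a value in $U$ as soon as one argument is in $U$. By induction, every term in $c'$ takes a value in $U$ as soon as a variable that occurs in it does.

By the minimal choice of $c$, it is given by a term in $c'$. Being cyclic and not constant on $A$, the operation $c$ depends on all its arguments. So all variables occur in this term.
\end{proof}

\begin{lemma}\label{LemGrowth}
Let $B$ be a centre of $X$, given by $G\le X\times Y$. Let $x'$ be the value of $c$ on one argument $x\in X\setminus B$ and $p-1$ arguments from $B$. Then $G(x')\supsetneq G(x)$.
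\end{lemma}
\begin{proof}
As $c$ is cyclic, $G(x')$ contains $c(G(x)\times Y^{p-1})$. This set contains $G(x)$ by idempotence. If it were equal to $G(x)$, then $G(x)$ would be a proper ideal of $Y$.
\end{proof}

The doubling argument in the next proof is due to Zhuk.

\begin{lemma}\label{LemCentres}
If ideals and centres $B_1,\dots,B_k$ of an algebra $X$ intersect pairwise, then they have a common element.
\end{lemma}
\begin{proof}
It suffices to treat $k=3$. Indeed, the sets $B_i\cap B_k$ for $i<k$ are then pairwise intersecting ideals and centres of $B_k$, and we can use induction on $k$.

Suppose that one of the three sets, say $B_1$, is an ideal. Take $x\in B_1$ and $z\in B_2\cap B_3$, and repeatedly replace $x$ by $c(x,z,\dots,z)$. The element stays in $B_1$. It enters each of $B_2$ and $B_3$, at once for an ideal and eventually for a centre by Lemma~\ref{LemGrowth}, and it never leaves them again.

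Now suppose that all three sets are centres and have no common element. Let $Z_1,\dots,Z_r\in\{B_1,B_2,B_3\}$. Call $R\le X^r$ \emph{essential} for these sets if it is disjoint from $Z_1\times\dots\times Z_r$, but contains for each $i$ a tuple $z^i$ with $z^i_j\in Z_j$ for all $j\ne i$. The diagonal of $X^3$ is essential for $B_1,B_2,B_3$.

From an essential $R$ of arity $r\ge3$, we construct one of arity $2r-2$. Let $G\le X\times Y$ define the centre $Z_r$, and put
\[
W=\{a\in X\mid (u,a)\in R\text{ for some }u\in Z_1\times\dots\times Z_{r-1}\}.
\]
This set is nonempty and disjoint from $Z_r$. Choose $w\in W$ such that $U=G(w)$ has maximal size, and note that $U\neq Y$. Let $\sigma\le X^2$ be generated by $(\{w\}\times Z_r)\cup(Z_r\times\{w\})$.

We claim that $\sigma\cap W^2=\emptyset$. Write a pair $(a,a')\in\sigma$ as a term applied to generators. Identifying the variables that receive generators of the first kind, and also those that receive generators of the second kind, gives a binary term operation $s$ with
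\[
G(a)\supseteq s(U,Y)\supseteq U
\qquad\text{and}\qquad
G(a')\supseteq s(Y,U)\supseteq U .
\]
If $a,a'\in W$, then all these inclusions are equalities by the choice of $w$. Then $U$ is a proper ideal of $Y$ by Lemma~\ref{LemIdeal}, which is impossible.

Consider
\[
R'=\{(u,u')\mid (u,a)\in R\text{ and }(u',a')\in R\text{ for some }(a,a')\in\sigma\}.
\]
By the claim, it is disjoint from $(Z_1\times\dots\times Z_{r-1})^2$. Fix $u'\in Z_1\times\dots\times Z_{r-1}$ with $(u',w)\in R$. For $i<r$, write $z^i=(u,a)$. Then $a\in Z_r$, so both $(u,u')$ and $(u',u)$ are in $R'$. Hence $R'$ is essential.

So there are essential relations of arbitrarily large arity. Let $c_K$ be the operation of arity $p^K$ given by a complete tree of copies of $c$ of depth $K$. For large $K$, Lemma~\ref{LemGrowth} shows that $c_K$ takes a value in $B_i$ whenever at most one argument is outside $B_i$. Take an essential relation of arity $r\ge p^K$. It contains $c_K(z^1,\dots,z^{p^K})$, and this tuple lies in $Z_1\times\dots\times Z_r$, a contradiction.
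\end{proof}

\begin{cor}\label{CorM}
There is a ternary term operation $m$ with the following property. If $B$ is an ideal or a centre of an algebra $X$, and at least two of $x_1,x_2,x_3\in X$ lie in $B$, then $m(x_1,x_2,x_3)\in B$.
\end{cor}
\begin{proof}
The ternary term operations form an algebra $F\le A^{A^3}$. Evaluation at $(x_1,x_2,x_3)$ is a homomorphism $F\to X$. The preimage of $B$ is an ideal or a centre of $F$ that contains two of the three projections. There are only finitely many subsets of $F$, and any two of these preimages intersect. By Lemma~\ref{LemCentres}, some $m$ lies in all of them.
\end{proof}

\subsection{Strong Subsets}

We fix such an operation $m$.

\begin{defi}
A subalgebra $B\le X$ \de{absorbs} $X$ if $m$ maps every triple from $X$ with at least two entries in $B$ into $B$. It is \de{strong} in $X$ if there is a chain $X=X_0\ge X_1\ge\dots\ge X_r=B$ in which each member absorbs its predecessor. A minimal strong subset of $X$ is an \de{atom} of $X$. An algebra is \de{atomic} if it has no proper strong subset.
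\end{defi}

Strong subsets are nonempty by definition. We use the next lemma without further reference.

\begin{lemma}
Strong subsets have the following properties.
\begin{enumerate}
\item A strong subset of a strong subset is strong.
\item Images of strong subsets under surjective homomorphisms are strong. Nonempty preimages under arbitrary homomorphisms are strong.
\item If $B$ is strong in $X$ and meets $X'\le X$, then $B\cap X'$ is strong in $X'$. Nonempty intersections of strong subsets of $X$ are strong in $X$.
\item Every strong subset contains an atom, and it contains every atom that it meets. A strong subset is an atom if and only if it is atomic. Homomorphic images of atomic algebras are atomic.
\end{enumerate}
\end{lemma}
\begin{proof}
For the first item, concatenate the chains. For the second, take the image or the preimage of each member of the chain, using that homomorphisms commute with $m$. The third item follows by applying this to inclusion maps and using the first item. The last item is a consequence of the first three.
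\end{proof}

\begin{lemma}[Helly property]\label{LemHelly}
Pairwise intersecting strong subsets of an algebra $X$ have a common element.
\end{lemma}
\begin{proof}
As in Lemma~\ref{LemCentres}, it suffices to consider three sets $B_1,B_2,B_3$. Suppose that their intersection is empty. Fix a chain for each, and replace sets by their predecessors as long as the intersection stays empty. The sets still intersect pairwise, so none of them is $X$. Thus each $B_i$ has a predecessor, and this predecessor contains an element $z_i$ that lies in both other sets. Then $m(z_1,z_2,z_3)$ lies in every $B_i$, a contradiction.
\end{proof}

The last lemma of this section is a form of the absorption theorem of \cite{BK12}. Call a subdirect $R\le X\times Y$ \de{linked} if it is connected as a bipartite graph on the disjoint union of $X$ and $Y$.

\begin{lemma}\label{LemLinked}
If $X$ and $Y$ are atomic and $R\le X\times Y$ is linked, then $R=X\times Y$.
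\end{lemma}
\begin{proof}
By Corollary~\ref{CorM}, an atomic algebra has no proper ideals and no proper centres. Hence:
\begin{quote}
$(*)$ A subdirect relation between two atomic algebras is the full product as soon as some element on one side is related to all elements on the other side.
\end{quote}

First assume that any two elements of $X$ have a common neighbour in $Y$. We show by induction on $k\ge2$ that any $k$ elements have one. Assume this for $k$ and fix $u_1,\dots,u_{k-1}\in X$. Let $H\le X^2$ consist of the pairs $(a,b)$ such that $a,b,u_1,\dots,u_{k-1}$ have a common neighbour. By the induction hypothesis, $H$ is reflexive and $H(u_1)=X$. So $H=X^2$ by $(*)$, which is the statement for $k+1$. It follows that some element of $Y$ is related to all of $X$, and $R$ is full by $(*)$.

In general, let $T\le X^2$ be the relation of having a common neighbour. It is reflexive and symmetric, and its relational power $T^{2^k}$ is full for large $k$. If $T^{2^k}$ is full and $k\ge1$, then the previous paragraph applies to $T^{2^{k-1}}$ and shows that this relation is full as well. Thus $T$ is full, and the previous paragraph applies to $R$.
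\end{proof}

\section{Polymorphisms and Distances}

We now turn to the solution graph. We keep the operations $c$ and $m$ from Section~\ref{SecPol}.

\subsection{The Atoms of a Connected Relation}

The first lemma moves the arguments of an operation one after another along a walk. Such staircases build the homotopies in \cite{Mey24}, and they are also standard in absorption theory.

\begin{lemma}\label{LemConnected}
Every strong subset of a connected algebra $S\le A^V$ is connected.
\end{lemma}
\begin{proof}
It suffices to consider a subset $B$ that absorbs $S$. Let $b=z^0,\dots,z^\ell=b'$ be a path in $S$ with $b,b'\in B$. The three sequences
\[
m(z^i,b,b),\qquad m(b',z^i,b),\qquad m(b',b',z^i)\qquad(0\le i\le \ell)
\]
lie in $B$ and together lead from $b$ to $b'$. Consecutive members differ in at most one coordinate.
\end{proof}

\begin{thm}\label{ThmBox}
Let $S\le A^V$ be connected, and let $M_v$ be an atom of $S_v$ for each $v\in V$. If the box $\prod_v M_v$ meets $S$, then it is contained in $S$ and is an atom of $S$.
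\end{thm}
\begin{proof}
The intersection of $S$ with the box is strong in $S$, so it contains an atom $L$ of $S$. The projection $L_v$ is strong in $S_v$ and lies in $M_v$, hence $L_v=M_v$.

Fix $v$ and view $L$ as a subdirect relation between the atomic algebras $L_v$ and $L_{-v}$. Adjacent tuples agree at $v$ or agree outside $v$, so as edges of the bipartite graph they share an endpoint. Since $L$ is connected by Lemma~\ref{LemConnected}, it is linked. Lemma~\ref{LemLinked} gives $L=L_v\times L_{-v}$. Thus the entry at $v$ of any tuple of $L$ can be replaced by any element of $M_v$. As this holds for all $v$, we get $L=\prod_v M_v$.
\end{proof}

\subsection{Every Taylor Component has Linear Diameter}

Fix an instance whose relations are preserved by $c$. This subsection proves the following statement, which contains both Theorem~\ref{ThmDiameter} and Theorem~\ref{ThmAlgorithm}.

\begin{thm}\label{ThmPath}
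For every solution $y$ there is a solution $q$ such that every solution $x$ with $\cl(x)=\cl(y)$ is joined to $q$ by a path of solutions that changes each variable at most $d-1$ times.
\end{thm}

\begin{proof}[Overview of the proof]
The closure may contain tuples that are not reachable, but Theorem~\ref{ThmBox} allows us to keep a box of true solutions inside it. The factors of this box are atoms of the current projections. While the family grows from $[x]$ to $\cl(x)$, we replace a factor only when it ceases to be an atom.

Starting from $y$, this process ends in a box $Q$. Starting from $x$, it may end in a different box. We therefore compute the closure a second time, now from $Q$, and follow this computation backwards. The Helly property allows us to pull the box along until it equals $Q$.

Over both phases together, no factor is ever used again after it has been replaced. A counting argument shows that there are at most $d$ factors for each variable.
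\end{proof}

We prove the two steps and the count separately.

\begin{defi}
A family $S$ is \de{good} if it is consistent and every $S^C$ is a connected algebra. A \de{cell} of a good family $S$ is a box $L=\prod_{v\in V}L_v$ such that each $L_v$ is an atom of $S_v$ and $\prod_{v\in V_C}L_v$ meets $S^C$ for every $C$.
\end{defi}

By Theorem~\ref{ThmBox}, the box $\prod_{v\in V_C}L_v$ is then an atom of $S^C$. In particular, \emph{every element of a cell is a solution}.

For a solution $x$, the family $[x]$ is good and has the cell $\{x\}$. If $S$ is good, then so is $\Phi_v(S)$. Indeed, the sets $N^C$ and $Y$ in the definition of $\Phi_v$ are algebras, and the other conditions hold by Lemma~\ref{LemClosure}.

\begin{lemma}[Forward step]\label{LemForward}
Let $L$ be a cell of a good family $S$, and let $S'=\Phi_v(S)$. Then $S'$ has a cell $L'$ with $L'_u=L_u$ for all $u\ne v$. If $L_v$ is strong in $S'_v$, we can take $L'=L$.
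\end{lemma}
\begin{proof}
For $u\ne v$, the set $L_u$ is an atom of $S'_u=S_u$. If $L_v$ is strong in $S'_v$, then it is an atom of $S'_v$ because it is atomic, and $L$ is a cell of $S'$.

In general, for $C\ni v$ put
\[
F^C=\{z_v\mid z\in (S')^C\text{ and }z_u\in L_u\text{ for all }u\in V_C\setminus\{v\}\}.
\]
This set contains $L_v$. It is strong in $S'_v$, being the projection of a strong subset of $(S')^C$. So $\bigcap_{C\ni v}F^C$ is strong in $S'_v$. Any atom inside it can be taken as $L'_v$.
\end{proof}

For the second phase, let $S$ be a good family that is fixed by all propagations. Call $T\subseteq S$ a \de{strong subfamily} if $T$ is consistent and each $T^C$ is strong in $S^C$. Then each $T_v$ is strong in $S_v$.

\begin{lemma}[Backward step]\label{LemBackward}
Let $T$ be a strong subfamily of such a family $S$, and let $T'=\Phi_v(T)$.
\begin{enumerate}
\item The family $T'$ is a strong subfamily of $S$.
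\item Let $L$ be a cell of $S$ with $L_u\subseteq T'_u$ for all $u$. Then $S$ has a cell $L'$ with $L'_u\subseteq T_u$ for all $u$ and $L'_u=L_u$ for all $u\ne v$. If $L_v\subseteq T_v$, we can take $L'=L$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Lemma~\ref{LemClosure}, the family $T'$ is consistent and $T'\subseteq\Phi_v(S)=S$. For $C\ni v$, let $N^C=\{z\in R^C\mid z_{-v}\in T^C_{-v}\}$ and $P^C=N^C\cap S^C$. The set $P^C$ is strong in $S^C$, as it is the preimage of the strong subset $T^C_{-v}$ of $S^C_{-v}$. Since $(T')^C\subseteq P^C\subseteq N^C$, we have
\[
T'_v\subseteq\bigcap_{C\ni v}P^C_v\subseteq\bigcap_{C\ni v}N^C_v=T'_v .
\]
Thus $T'_v$ is strong in $S_v$, and $(T')^C=\{z\in P^C\mid z_v\in T'_v\}$ is strong in $S^C$. This proves the first item.

For the second item, note that $L_u\subseteq T'_u=T_u$ for $u\ne v$. This settles the case $L_v\subseteq T_v$. In general, fix $C\ni v$ and consider the strong subsets
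\[
\{z\in S^C\mid z_v\in T_v\}
\qquad\text{and}\qquad
\{z\in S^C\mid z_u\in L_u\}\quad(u\in V_C\setminus\{v\})
\]
of $S^C$. Two sets of the second kind intersect because $L$ is a cell. The first set meets each of the others, because $L_u\subseteq T_u$ gives a tuple $z\in T^C$ with $z_u\in L_u$. By Lemma~\ref{LemHelly}, all these sets have a common element. In other words, $T_v$ meets
\[
F^C=\{z_v\mid z\in S^C\text{ and }z_u\in L_u\text{ for all }u\in V_C\setminus\{v\}\}.
\]
The sets $F^C$ for $C\ni v$ are strong in $S_v$, and they all contain $L_v$. A second application of Lemma~\ref{LemHelly}, now in $S_v$, shows that $T_v\cap\bigcap_{C\ni v}F^C$ is nonempty and hence strong. Any atom inside it can be taken as $L'_v$.
\end{proof}

\begin{lemma}[Counting atoms]\label{LemCount}
Let $X_0\le X_1\le\dots\le X_r\le A$, and let $M_i$ be an atom of $X_i$. If the sets $M_i$ are pairwise distinct, then $r\le d-1$.
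\end{lemma}
\begin{proof}
We show that each $M_\ell$ has an element outside $M_0\cup\dots\cup M_{\ell-1}$. Otherwise, let $k<\ell$ be the largest index such that $M_k$ meets $M_\ell$. Then $M_\ell\subseteq M_0\cup\dots\cup M_k\subseteq X_k$. Since $M_\ell$ is strong in $X_\ell$, it is strong in $X_k$. It is atomic, so it is an atom of $X_k$. But then it equals the atom $M_k$, which it meets, a contradiction.
\end{proof}

\begin{proof}[Full proof of Theorem~\ref{ThmPath}]
We begin with a remark on sequences of boxes of solutions in which consecutive boxes differ in at most one factor. For each variable $v$ and each set that occurs as a factor at $v$, choose one representative of that set. This turns the sequence into a walk of solutions, possibly with pauses, in which a variable changes only when its factor changes. The walk can be made to end in any prescribed element of the last box.

Let $S=\cl(y)$, which is a good family fixed by all propagations. Apply Lemma~\ref{LemForward} along a computation of $S$ from $[y]$. This leads from $\{y\}$ to a cell $Q$ of $S$. Fix $q\in Q$. By the remark, $q$ is connected to $y$, so $\cl(q)=S$ by Lemma~\ref{LemClosure}.

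Define a family $T(0)$ by $T(0)^C=\prod_{v\in V_C}Q_v$. By Theorem~\ref{ThmBox}, it is a strong subfamily of $S$. Apply propagations until a common fixed point is reached. By Lemma~\ref{LemBackward}, this gives strong subfamilies
\[
T(0)\subseteq T(1)\subseteq\dots\subseteq T(N)\subseteq S .
\]
Since $T(N)$ contains $[q]$, it contains $\cl(q)$. Hence $T(N)=S$.

Now let $x$ be a solution with $\cl(x)=S$. We construct a sequence of boxes in two phases.
\begin{enumerate}
\item Apply Lemma~\ref{LemForward} along a computation of $S$ from $[x]$. This leads from $\{x\}$ to a cell of $S$. We replace a factor only if it is not strong in the new projection.
\item Apply Lemma~\ref{LemBackward} with $T=T(j)$ for $j=N-1,\dots,0$. We replace the factor at $v$ only if it is not contained in $T(j)_v$. The factors of the final cell lie in the atoms $T(0)_v=Q_v$, so this cell is $Q$.
\end{enumerate}

Fix a variable $v$. Let $M_0=\{x_v\},M_1,\dots,M_r$ be its successive factors, with a new entry for each replacement. Let $X_i$ be the projection to $v$ of the family in which $M_i$ was chosen as an atom. So $X_0=\{x_v\}$, and $X_i=S_v$ for the factors chosen in the second phase. We have $X_0\le X_1\le\dots\le X_r$.

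We claim that $M_i\ne M_\ell$ for $i<\ell$. If $M_i$ is replaced in the first phase, then it is not strong in $X_{i+1}$. As $M_i\subseteq X_{i+1}\le X_\ell$, it is not strong in $X_\ell$ either, whereas $M_\ell$ is. If $M_i$ is replaced in step $j$ of the second phase, then $M_i\not\subseteq T(j)_v$, whereas all later factors lie in $T(j)_v$. This proves the claim.

Lemma~\ref{LemCount} gives $r\le d-1$. By the remark at the beginning, we obtain a path from $x$ to $q$ that changes each variable at most $d-1$ times.
\end{proof}

\section{Relational Structures}

This section deals with existential quantifiers and with the hard side of the dichotomy. We use three known results.

\begin{thm}[Bulatov \cite{Bul17} and Zhuk \cite{Zhu20}]\label{ThmBZ}
If $\sA$ has an idempotent Taylor polymorphism, then $\CSP(\sA^+)$, the satisfiability problem for pp-formulas over $\sA^+$, is in P.
\end{thm}

\begin{thm}[\cite{Tay77,BJK05}; see also {\cite[Sections 4 and 6]{Mey24}}]\label{ThmInterpret}
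If $\sA$ has no idempotent Taylor polymorphism, then there are $U\subseteq A$ and a surjection $h\colon U\to\{0,1\}$ such that for every $\rho\subseteq\{0,1\}^r$, the coordinatewise preimage $h^{-1}(\rho)\subseteq U^r$ is pp-definable in $\sA^+$. In particular, $\CSP(\sA^+)$ is NP-complete.
\end{thm}

\begin{thm}[\cite{GKMP09}]\label{ThmGKMP}
It is PSPACE-complete to decide whether two given solutions of a 3-CNF formula are connected.
\end{thm}

\begin{lemma}\label{LemHard}
If $\sA$ has no idempotent Taylor polymorphism, then $\RCSP^\exists(\sA)$ is PSPACE-complete, and there are pp-definable $n$-ary relations with a component of diameter $2^{\Omega(n)}$.
\end{lemma}
\begin{proof}
A path can be guessed one tuple at a time, so the problem is in PSPACE by Savitch's theorem.

Take $h$ from Theorem~\ref{ThmInterpret} and a Boolean relation $\rho$. The map $h$ sends adjacent tuples of $h^{-1}(\rho)$ to equal or adjacent tuples of $\rho$. Its fibres are boxes, hence connected, and every edge of $\rho$ lifts to an edge. So two tuples of $h^{-1}(\rho)$ are connected if and only if their images are, and $h$ does not increase distances. If $\rho$ is given by a 3-CNF formula, we obtain in polynomial time a pp-definition of $h^{-1}(\rho)$ in $\sA^+$: restrict all variables to $U$ and replace each clause by a fixed definition of its preimage.

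Next, we remove the constants. For each $a\in A$, add two free variables $w_a,w_a'$ and the condition $w_a=w_a'$. Replace every condition $z\in\{a\}$ by $z=w_a$. Extend the given tuples by $w_a=w_a'=a$. No single change can alter these variables, so the components of the extended tuples are copies of the old ones. With Theorem~\ref{ThmGKMP}, this proves hardness.

Finally, if $\rho\subseteq\{0,1\}^r$ is a path with endpoint $e$, then
\[
(\rho\times\{00\})\cup\{e01\}\cup(\rho\times\{11\})\subseteq\{0,1\}^{r+2}
\]
is a path of more than twice the length. So there are Boolean relations of exponential diameter, and the above construction transfers them to $\sA$ with $2d$ additional coordinates.
\end{proof}

\section{Conclusion}

It remains to assemble the theorems of Section~\ref{SecMain}.

\begin{proof}[Proof of Theorem~\ref{ThmDiameter}]
Consider the instance whose only constraint is $R$. All tuples of a component have the same closure by Lemma~\ref{LemClosure}. Apply Theorem~\ref{ThmPath} to one of them.
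\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmAlgorithm}]
Connected solutions have the same closure by Lemma~\ref{LemClosure}. If $\cl(x)=\cl(y)$, then both $x$ and $y$ are connected to the solution $q$ of Theorem~\ref{ThmPath}. The algorithm computes the two closures and compares them. If $\sA$ has an idempotent Taylor polymorphism, then every input of $\RCSP(\sA^+)$ gives a Taylor instance, since identifying variables in a constraint preserves polymorphisms.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmDichotomy}]
The second item is Lemma~\ref{LemHard}. In the first item, the bound on the diameter follows from Theorem~\ref{ThmDiameter}. Let $\varphi$ be a pp-formula with $n$ free variables, indexed modulo $n$, and let $N=2(d-1)n^2$. By the bound, $x$ and $y$ are connected if and only if there are tuples $x=z^0,z^1,\dots,z^N=y$ satisfying $\varphi$ such that $z^{i-1}$ and $z^i$ agree outside the coordinate $i \bmod n$. This is an instance of $\CSP(\sA^+)$ of polynomial size, so Theorem~\ref{ThmBZ} applies.
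\end{proof}

\begin{rem}
For a fixed template, the path of Theorem~\ref{ThmPath} can also be found in polynomial time. The atoms of the subalgebras of $A$ form a finite table, and each step of the proof asks for one entry of this table that gives a cell.
\end{rem}

\section{Generalizations}

We examine which parts of the main theorems can be relaxed.

\subsection{Lowering the Bound}

The bound of Theorem~\ref{ThmDiameter} is already attained for the minimum operation.

\begin{example}\label{ExSharp}
Let $A=\{0,\dots,d-1\}$ and $r\ge2$. On the $n=r+2$ variables $u_1,\dots,u_r,w,w'$, impose
\[
u_1\ge u_2\ge\dots\ge u_r\ge u_1-1
\qquad\text{and}\qquad
(u_1=0\ \text{ or }\ w=w').
\]
These constraints are preserved by $\min$. The solutions $(d-1,\dots,d-1,0,0)$ and $(d-1,\dots,d-1,1,1)$ have distance $2(d-1)(n-2)+2$, and every path between them changes each $u_i$ at least $2(d-1)$ times.
\end{example}
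\begin{proof}
Given the other variables, each $u_i$ has at most two possible values, and these are consecutive. The first change of $w$ or $w'$ requires $u_1=0$, and then all $u_i$ are $0$. So each $u_i$ has to go down to $0$ and back in steps of one. Conversely, lowering $u_r,\dots,u_1$ in turn, $d-1$ times over, then changing $w$ and $w'$, and then undoing the first part gives a path of the stated length.
\end{proof}

\subsection{Omitting Idempotence or Quantifiers}

Theorem~\ref{ThmAlgorithm} needs idempotence, unless $\mathrm{P}=\mathrm{PSPACE}$. Add an isolated vertex with a loop to the clique $K_4$. The resulting graph has constant polymorphisms, which are Taylor. In a 4-colouring of a graph without isolated vertices, no vertex can ever move to the new colour. So reconfiguration is PSPACE-complete by \cite{BC09}.

The hard side of Theorem~\ref{ThmDichotomy} does not carry over from $\RCSP^\exists$ to $\RCSP$. The triangle has no Taylor polymorphism, but its reconfiguration problem is in P \cite{CHJ11}. We do not classify $\RCSP(\sA)$ for structures without an idempotent Taylor polymorphism. Some of them are covered by the following remark.

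\begin{rem}
In Theorems~\ref{ThmAlgorithm} and~\ref{ThmPath}, it suffices that the operation preserves each connected component of each $R^C$. Indeed, replacing $R^C$ by the component of $y|_{V_C}$ changes neither the component of $y$ nor the set of solutions with closure $\cl(y)$. This includes the safely componentwise bijunctive relations of \cite{GKMP09,Sch14}.
\end{rem}

\subsection{Changing Several Variables at Once}

One may also allow $k$ variables to change in a single step. The boxes of Theorem~\ref{ThmBox} are then lost, but a polynomial bound holds for every notion of a step that is compatible with the polymorphism. We again use the notation of Section~\ref{SecPol}.

\begin{thm}\label{ThmTolerance}
Let $R\le A^n$, and let $T\le R\times R$ be reflexive and symmetric. Then every component of the graph $(R,T)$ has diameter at most $2d^2n^2$.
\end{thm}

We need two lemmas. The first one ends by applying a cyclic operation to the rotations of a closed walk, as in \cite{BK12} and \cite{Mey24}.

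\begin{lemma}\label{LemMeet}
Let $M_1,\dots,M_n$ be atomic and $P\le P'\le M_1\times\dots\times M_n$, where $P$ is subdirect. Then $P$ meets every strong subset $E$ of $P'$.
\end{lemma}
\begin{proof}
It suffices to treat the case that $E$ absorbs $P'$. Indeed, $P\cap E$ is then strong in $P$, hence again subdirect, and we can continue along a chain.

We use induction on $n$. For $n=1$, we have $P=P'$. For $n>1$, the set $U=P_{-n}\cap E_{-n}$ is nonempty by induction, and it is strong in $P_{-n}$. Remove from $P$, $P'$ and $E$ all tuples $z$ with $z_{-n}\notin U$. The new $P$ is strong in the old one, so it projects onto $M_n$. Then so does the new $P'$, and so does the new $E$, which absorbs it. Moreover, $P_{-n}=E_{-n}=U$.

Define a digraph on $M_n$ by $a\to b$ if $(u,a)\in E$ and $(u,b)\in P$ for some $u$. It is preserved by $c$, and we have to find a loop. Every vertex has an outgoing edge, so there is a closed walk $a_0\to\dots\to a_\ell=a_0$, and we may assume $\ell\ge2$.

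Every $a\in M_n$ has some $u$ with $(u,a)\in P\subseteq P'$. Since $E$ absorbs $P'$, applying $m$ to two edges and a pair $(a,a)$, in any order, therefore gives an edge. Take three copies of the closed walk, and insert a pause into them at $a_0$, at $a_1$ and at $a_2$, respectively. Applying $m$ gives a closed walk of length $\ell+1$. By repeating this, we get a closed walk $b_0\to\dots\to b_{r-1}\to b_0$ of prime length $r>d$. Theorem~\ref{ThmCyclic}, applied to $c$, gives a cyclic term operation $f$ of arity $r$. Then
\[
f(b_0,\dots,b_{r-1})\to f(b_1,\dots,b_{r-1},b_0)
\]
is a loop.
\end{proof}

\begin{lemma}\label{LemPairs}
If $S\le S'\le A^n$ have the same projection to every pair of (not necessarily distinct) coordinates, then $S$ meets every strong subset $E$ of $S'$.
\end{lemma}
\begin{proof}
We may assume that $E$ is an atom. Then $M_j=E_j$ is an atom of $S'_j=S_j$. The strong subsets $\{z\in S\mid z_j\in M_j\}$ of $S$ intersect pairwise by assumption. By Lemma~\ref{LemHelly}, the set $P=S\cap\prod_jM_j$ is nonempty. It is strong in $S$, so it projects onto each $M_j$. Apply Lemma~\ref{LemMeet} with $P'=S'\cap\prod_jM_j$.
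\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmTolerance}]
Let $D$ be a component and $x\in D$. The ball $B_\ell$ of radius $\ell$ around $x$ is an algebra, and it equals $D$ for large $\ell$. The projections of $B_\ell$ to pairs of coordinates have total size between $1$ and $d^2n^2$. So for some $\ell_0<d^2n^2$, they are the same for $B_{\ell_0}$ and $B_{\ell_0+1}$.

We claim that $B_\ell$ meets every strong subset of $B_{\ell+1}$, for all $\ell\ge\ell_0$. For $\ell_0$, this is Lemma~\ref{LemPairs}. Assume it for $\ell$, and let $E$ be strong in $B_{\ell+2}$. The relation $T\cap(B_{\ell+1}\times B_{\ell+2})$ is subdirect. Hence the $T$-neighbours of $E$ in $B_{\ell+1}$ form a strong subset of $B_{\ell+1}$. This subset meets $B_\ell$, so $E$ meets $B_{\ell+1}$.

Let $L$ be an atom of $D$. By the claim and downward induction, $L$ meets $B_{\ell_0}$. As $x$ was arbitrary, every element of $D$ has distance less than $d^2n^2$ from $L$. The three sequences in the proof of Lemma~\ref{LemConnected} also show that $L$ is connected by $T$. So the reflexive relation $T\cap L^2$ is linked, and it equals $L^2$ by Lemma~\ref{LemLinked}. The bound follows.
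\end{proof}

\begin{cor}
Fix $k\ge1$, and call two tuples adjacent if they differ in at most $k$ coordinates. The corresponding version of $\RCSP^\exists(\sA)$ is in P if $\sA$ has an idempotent Taylor polymorphism, and is PSPACE-complete otherwise.
\end{cor}
\begin{proof}
Let $R\subseteq A^n$ be the defined relation. Let $I_1,\dots,I_r$ be the sets of at most $k$ coordinates, and let $\theta_i$ relate the tuples of $R$ that agree outside $I_i$. The relation $T=\theta_1\circ\dots\circ\theta_r\circ\dots\circ\theta_1$ is reflexive and symmetric, and it has the same components as the new adjacency. Both $T$ and its power $T^{2d^2n^2}$ have pp-definitions of polynomial size. So the first statement follows from Theorems~\ref{ThmTolerance} and~\ref{ThmBZ}.

For hardness, modify the proof of Lemma~\ref{LemHard}. Use $k+1$ equal free variables for each constant and $k$ equal free variables for each variable of the 3-CNF formula. A step then changes exactly one of the latter groups.
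\end{proof}

\section{Applications}

\subsection{From Satisfiability to Reconfiguration}

We can now state the implication from the introduction without reference to polymorphisms. A structure is a \de{core} if all its endomorphisms are automorphisms.

\begin{cor}\label{CorImplication}
For every finite structure $\sA$, at least one of the following holds.
\begin{enumerate}
\item The problem $\CSP(\sA^+)$ is NP-complete. If $\sA$ is a core, so is $\CSP(\sA)$.
\item The problem $\RCSP(\sA^+)$ is in P, all components of its solution graphs have diameter at most $2(d-1)n$, and deciding whether such a graph is connected is in coNP.
\end{enumerate}
\end{cor}
\begin{proof}
Without an idempotent Taylor polymorphism, the first item holds by Theorem~\ref{ThmInterpret} and because $\CSP(\sA^+)$ reduces to $\CSP(\sA)$ for a core \cite{BJK05}. Otherwise, apply Theorems~\ref{ThmDiameter} and~\ref{ThmAlgorithm}. Two solutions with different closures certify that the graph is disconnected.
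\end{proof}

\subsection{Recolouring}

For a digraph $H$, the problem $\RCSP(H)$ is known as $H$-recolouring. The problem $\CSP(H^+)$ asks whether a partial $H$-colouring extends to a homomorphism. Corollary~\ref{CorImplication} therefore has the following special case, in which loops are allowed and short cycles need not be excluded.

\begin{cor}
Let $H$ be a finite digraph whose precolouring extension problem is not NP-complete. Then $H$-recolouring is in P, also if some vertices have to keep their colour. If one $H$-colouring can be turned into another, then this can be done by recolouring each vertex at most $2(|V(H)|-1)$ times.
\end{cor}

\begin{thebibliography}{BBBKZ24}

\bibitem[BBBKZ24]{BBBKZ24}
L.~Barto, Z.~Brady, A.~Bulatov, M.~Kozik and D.~Zhuk.
Unifying the three algebraic approaches to the CSP via minimal Taylor algebras.
\emph{TheoretiCS} 3, 2024. arXiv:2104.11808.

\bibitem[BC09]{BC09}
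P.~Bonsma and L.~Cereceda.
Finding paths between graph colourings: PSPACE-completeness and superpolynomial distances.
\emph{Theoret. Comput. Sci.} 410(50):5215--5226, 2009.

\bibitem[BJK05]{BJK05}
A.~Bulatov, P.~Jeavons and A.~Krokhin.
Classifying the complexity of constraints using finite algebras.
\emph{SIAM J. Comput.} 34(3):720--742, 2005.

\bibitem[BK12]{BK12}
L.~Barto and M.~Kozik.
Absorbing subalgebras, cyclic terms, and the constraint satisfaction problem.
\emph{Log. Methods Comput. Sci.} 8(1), 2012.

\bibitem[Bra22]{Bra22}
Z.~Brady.
Notes on CSPs and polymorphisms. arXiv:2210.07383, 2022.

\bibitem[Bul17]{Bul17}
A.~Bulatov.
A dichotomy theorem for nonuniform CSPs.
In \emph{Proc. FOCS 2017}, pages 319--330.

\bibitem[CHJ11]{CHJ11}
L.~Cereceda, J.~van den Heuvel and M.~Johnson.
Finding paths between 3-colorings.
\emph{J. Graph Theory} 67(1):69--82, 2011.

\bibitem[GKMP09]{GKMP09}
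P.~Gopalan, Ph.~G.~Kolaitis, E.~Maneva and C.~H.~Papadimitriou.
The connectivity of Boolean satisfiability: computational and structural dichotomies.
\emph{SIAM J. Comput.} 38(6):2330--2355, 2009.

\bibitem[HN01]{HN01}
J.~Hoffmann and B.~Nebel.
The FF planning system: fast plan generation through heuristic search.
\emph{J. Artificial Intelligence Res.} 14:253--302, 2001.

\bibitem[Kim25]{Kim25}
K.~Kimura.
Towards an algebraic approach to the reconfiguration CSP. arXiv:2511.22914, 2025.

\bibitem[KS21]{KS21}
K.~Kimura and A.~Suzuki.
Trichotomy for the reconfiguration problem of integer linear systems.
\emph{Theoret. Comput. Sci.} 856, 2021. arXiv:1911.02786.

\bibitem[LZ05]{LZ05}
B.~Larose and L.~Z\'adori.
Finite posets and topological spaces in locally finite varieties.
\emph{Algebra Universalis} 52:119--136, 2005.

\bibitem[Mey24]{Mey24}
S.~Meyer.
A dichotomy for finite abstract simplicial complexes. arXiv preprint, August 2024.

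\bibitem[MO25]{MO25}
S.~Meyer and J.~Opr\v{s}al.
A topological proof of the Hell--Ne\v{s}et\v{r}il dichotomy.
In \emph{Proc. SODA 2025}. arXiv:2409.12627.

\bibitem[Sch14]{Sch14}
K.~W.~Schwerdtfeger.
A computational trichotomy for connectivity of Boolean satisfiability.
\emph{J. Satisf. Boolean Model. Comput.} 8, 2014. arXiv:1312.4524.

\bibitem[Sig22]{Sig22}
M.~Siggers.
A Brightwell--Winkler type characterisation of NU graphs. arXiv:2208.04071, 2022.

\bibitem[SW24]{SW24}
P.~Schnider and S.~Weber.
A topological version of Schaefer's dichotomy theorem.
In \emph{Proc. SoCG 2024}.

\bibitem[Tay77]{Tay77}
W.~Taylor.
Varieties obeying homotopy laws.
\emph{Canad. J. Math.} 29(3):498--527, 1977.

\bibitem[Wro20]{Wro20}
M.~Wrochna.
Homomorphism reconfiguration via homotopy.
\emph{SIAM J. Discrete Math.} 34(1), 2020. arXiv:1408.2812.

\bibitem[Zhu20]{Zhu20}
D.~Zhuk.
A proof of the CSP dichotomy conjecture.
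\emph{J. ACM} 67(5), 2020.

\bibitem[Zhu21]{Zhu21}
D.~Zhuk.
Strong subalgebras and the constraint satisfaction problem.
\emph{J. Mult.-Valued Logic Soft Comput.} 36, 2021.

\end{thebibliography}

\end{document}
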